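\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\title[Sharp estimates for Baouendi--Grushin equations]{Sharp unique continuation estimates for fractional Baouendi--Grushin equations}
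\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time-pointwise unique continuation estimates for the semigroups $e^{-t(-\Delta_\gamma)^s}$, where $\Delta_\gamma$ is the Baouendi--Grushin operator on a cylinder and $\gamma>0$ is any real number. Such estimates hold from all thick sets if and only if $s\geq1/2$. In this range we prove upper and lower bounds for the best constant which, for fixed density, match in the time, the precision and both scales of the thick set. For $s=(1+\gamma)/2$, this removes one exponential from a theorem of Alphonse and Seelmann. We deduce spectral inequalities with the sharp dependence on the scales. We also show that thickness characterizes cost-uniform approximate null-controllability for every $s>0$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Baouendi--Grushin operators
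\[
 \Delta_\gamma=\Delta_x+|x|^{2\gamma}\Delta_y,\qquad (x,y)\in X=\RR^{d_1}\times\TT^{d_2},
\]
where $\gamma>0$ is real and $d_1,d_2\geq1$. We write $A=-\Delta_\gamma$ and $k=1+\gamma$. Given $s,t>0$, $\eps\in(0,1)$ and a measurable set $\omega\subset X$, let $\cC_s(\omega,t,\eps)\in[0,+\infty]$ be the infimum of the constants $C\geq0$ in the \emph{time-pointwise unique continuation estimate}
\begin{equation}\label{eq:uc}
 \forall g\in L^2(X),\quad
 \norm{e^{-tA^s}g}_{L^2(X)}^2\leq C\norm{e^{-tA^s}g}_{L^2(\omega)}^2+\eps\norm{g}_{L^2(X)}^2 .
\end{equation}
Alphonse and Seelmann \cite{AS25} established \eqref{eq:uc} for thick sets when $\gamma$ is an integer and $s=k/2$, with a constant that is doubly exponential in $1/t$ and in the scales of $\omega$. Our purpose is to find all $s$ and $\gamma$ for which \eqref{eq:uc} holds, together with the true size of the constant.

The proof in \cite{AS25} uses the analytic regularity of $e^{-tA^s}g$ on the whole cylinder. This regularity is poor near the degenerate set $\{x=0\}$: the radius of analyticity in $y$ is of order $t$ when $s=k/2$, and it is zero for smaller $s$. We use analyticity only away from $\{x=0\}$, where $A$ is elliptic, and we prove separately that enough of the mass of $e^{-tA^s}g$ lies there. The second point follows from a Carleman estimate for the sequence of powers of an anharmonic oscillator, with a weight adapted to $\gamma$. The lower bounds combine wave packets concentrated at a point of $\{x=0\}$ with finite speed of propagation.

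\subsubsection*{Outline of the work}
Section~\ref{sec:results} contains the results and a comparison with the literature. The general tools, including the Carleman estimate, are in Section~\ref{sec:general}. In Section~\ref{sec:Grushin} we study the regularity and the localization of analytic vectors of $A$. The main results are proved in Section~\ref{sec:proofs}, and a commutator computation is postponed to Appendix~\ref{app:comm}.

\subsubsection*{Notations}
\begin{enumerate}
\item $\TT=\RR/2\pi\ZZ$. Sets and functions on $X$ are identified with their periodic lifts. For $y\in\TT^{d_2}$, $|y_i|$ is the distance from $y_i$ to $2\pi\ZZ$, and $|y|_\infty=\max_i|y_i|$.
\item $\norm{\cdot}$ is the norm of $L^2(X)$ or of $L^2(\RR^{d_1})$, according to the context, and $\norm{\cdot}_E$ is the norm of $L^2(E)$.
\item $\cE_\lambda(A)$ is the range of the spectral projection $\one_{[0,\lambda]}(A)$.
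\item For $\eps\in(0,1)$ we put $N_\eps=1-\log\eps$.
\item Unless stated otherwise, $c$, $C$ and $K$ are positive constants that depend only on $\gamma$, $d_1$, $d_2$, and on $s$ where it occurs. They may change from line to line.
\end{enumerate}

\section{Statement of the main results}\label{sec:results}

\subsection{Estimates from thick sets}
We work with the same sensor sets as \cite{AS25}.

\begin{dfn}
Let $\theta\in(0,1]$, $L_x>0$ and $L_y\in(0,2\pi]$. A measurable set $\omega\subset X$ is \emph{$(\theta,L_x,L_y)$-thick} if $|\omega\cap Q|\geq\theta|Q|$ for every translate $Q$ of $(0,L_x)^{d_1}\times(0,L_y)^{d_2}$. It is \emph{thick} if this holds for some $\theta$, $L_x$, $L_y$.
\end{dfn}

The two scales enter our bounds only through the length
\[
 \rho=L_x+L_y^{1/k}.
\]
For $R>0$ we define
\begin{equation}\label{eq:Theta}
 \Theta_s(R,t,\eps)=
 \begin{cases}
 R^k\Bigl(\dfrac{N_\eps}{t}\Bigr)^{\frac k{2s}}+\Bigl(\dfrac{R^{2s}}{t}\Bigr)^{\frac1{2s-1}}, & s>1/2,\\[12pt]
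 R^k\Bigl(\dfrac{N_\eps}{t}\Bigr)^{k}e^{R/t}, & s=1/2.
 \end{cases}
\end{equation}

\begin{thm}\label{thm:upper}
Let $\gamma>0$ and $s\geq1/2$. There is $K>0$ such that, for every $(\theta,L_x,L_y)$-thick set $\omega$, all $t>0$ and all $\eps\in(0,1)$,
\begin{equation}\label{eq:upper}
 \cC_s(\omega,t,\eps)\leq\Bigl(\frac K\theta\Bigr)^{K(1+\Theta_s(K\rho,t,\eps))}.
\end{equation}
In particular, if $\gamma\geq1$ and $s=(1+\gamma)/2$, then \eqref{eq:uc} holds with
\begin{equation}\label{eq:critical}
 C=\Bigl(\frac K\theta\Bigr)^{K\left(1+(1-\log\eps)\frac{L_x^{1+\gamma}+L_y}{t}\right)}.
\end{equation}
\end{thm}

\begin{rk}
For integer $\gamma$, $s=(1+\gamma)/2$ and small $t$, \cite[Theorem~2.3]{AS25} gives the exponent
\[
 K(1-\log\eps-\log t)\exp\Bigl(\frac{KL_x}{t^{\gamma/(1+\gamma)}}+\frac{KL_y}{t}\Bigr)
\]
in place of the one in \eqref{eq:critical}. When $\gamma=1$, that result holds for all $t>0$ and without the term $\log t$. Thus \eqref{eq:critical} replaces the exponential by a linear function of $(L_x^{1+\gamma}+L_y)/t$, and removes both the logarithm and the restriction on $t$.
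\end{rk}

Theorem~\ref{thm:upper} comes from the following inequality, in which no evolution equation appears.

\begin{thm}\label{thm:analytic}
Let $\gamma>0$. There is $K>0$ such that, for every $(\theta,L_x,L_y)$-thick set $\omega$, every $r\in(0,\rho]$ and every $f\in D(e^{r\sqrt A})$ with $\norm f=1$,
\[
 \norm f_\omega^2\geq\Bigl(\frac\theta K\Bigr)^{Me^{K\rho/r}},
 \quad\text{where}\quad
 M=1+\bigl(r\norm{\sqrt Af}\bigr)^k+\log\norm{e^{r\sqrt A}f}.
\]
\end{thm}

\begin{cor}\label{cor:spectral}
Let $\gamma>0$. There is $K>0$ such that, for every $(\theta,L_x,L_y)$-thick set $\omega$, all $\lambda\geq0$ and all $f\in\cE_\lambda(A)$,
\[
 \norm f^2\leq\Bigl(\frac K\theta\Bigr)^{K\left(1+(L_x^{1+\gamma}+L_y)\lambda^{\frac{1+\gamma}2}\right)}\norm f_\omega^2 .
\]
\end{cor}

\begin{rk}\label{rk:spectral}
(1) For $\gamma=1$ this is contained in \cite[Corollary~2.4]{AS25}. For integers $\gamma\geq2$, that result has the same power of $\lambda$, but the dependence on $L_x$ and $L_y$ is not specified.

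(2) Theorems~\ref{thm:upper} and~\ref{thm:analytic} and Corollary~\ref{cor:spectral} also hold on $\RR^{d_1}\times\RR^{d_2}$, with any $L_y>0$. In the proofs one only has to replace Fourier series in $y$ by Fourier integrals. On that space, real exponents $\gamma$ were considered by Jaming and Wang \cite{JW} for sets $\omega_1\times\RR^{d_2}$ with $\omega_1$ equidistributed, and by Huang, Wang and Yu \cite{HWY} for products of two thick sets. Both works use spectral inequalities for each Fourier mode and rely on the product structure.

(3) Liu and Wu \cite{LW} have recently obtained sharp spectral inequalities for a different class of operators, which degenerate in all directions at the boundary of a bounded domain. They too combine an estimate in the elliptic region with a Carleman estimate near the degeneracy.
\end{rk}

\subsection{Optimality}
For $R>0$, let
\[
 D_R=\bigl\{(x,y)\in X:\ |x|\leq R,\ |y|_\infty\leq R^k\bigr\}.
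\]
Up to a translation in $y$, every set whose closure does not contain $\{x=0\}$ is disjoint from some $D_R$.

\begin{thm}\label{thm:lower}
Let $\gamma>0$ and $s>0$. There are $c>0$ and $\eps_0\in(0,1)$, depending only on $\gamma$, $s$, $d_1$, $d_2$, such that the following holds for all $R>0$ and all measurable $\omega\subset X\setminus D_R$.
\begin{enumerate}
\item[$(i)$] If $s\geq1/2$, $t\in(0,1]$ and $\eps\in(0,\eps_0]$, then
\[
 \cC_s(\omega,t,\eps)\geq c\exp\bigl(c\,\Theta_s(cR,t,\eps)\bigr).
\]
\item[$(ii)$] If $s<1/2$ and $t>0$, then $\cC_s(\omega,t,\eps)=+\infty$ for all sufficiently small $\eps$.
\item[$(iii)$] For every $\lambda\geq1/c$ there is a nonzero $f\in\cE_\lambda(A)$ with $\norm f\geq c\,e^{cR^k\lambda^{k/2}}\norm f_\omega$.
\end{enumerate}
Moreover, for all $\theta\in(0,1)$, $L_x>0$ and $L_y\in(0,2\pi]$, the set $X\setminus D_R$ with $R=(1-\theta)\rho/4$ is $(\theta,L_x,L_y)$-thick.
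\end{thm}

Hence the range $s\geq1/2$ in Theorem~\ref{thm:upper} is the exact one, whatever the value of $\gamma$. For each fixed $\theta\in(0,1)$, the bound \eqref{eq:upper} is optimal, up to the constants, simultaneously in $t\leq1$, $\eps\leq\eps_0$, $L_x$ and $L_y$. Likewise, Corollary~\ref{cor:spectral} is optimal in $L_x$, $L_y$ and large $\lambda$. The optimality of the power of $\lambda$ alone is known from \cite[Proposition~2.7]{AS25}, for sets that avoid all of $\{x=0\}$; see also \cite{LL}.

\begin{rk}
We do not claim that the dependence on $\theta$ is optimal jointly with the other parameters. This question is tied to the vanishing order of toral eigenfunctions. For $d_2\geq5$, Germain, Moyano and Zhu \cite[Theorem~2.1]{GMZ} construct, for each large eigenvalue $\nu^2$ of $-\Delta_y$, an eigenfunction that vanishes at $0$ to order at least $c\nu^{(d_2-2)/(d_2-1)}$. Multiply it by the ground state of $-\Delta_x+\nu^2|x|^{2\gamma}$, take $\omega=\{|y|_\infty<\pi\theta^{1/d_2}\}$ and let $\theta\to0$. This shows that, for $L_y=2\pi$ and large $\lambda$, the exponent of $1/\theta$ in Corollary~\ref{cor:spectral} must be at least $c\lambda^{\frac k2\cdot\frac{d_2-2}{d_2-1}}$. So the power $k/2$ in that exponent cannot be replaced by a smaller one independent of the dimension.
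\end{rk}

\subsection{Applications to control theory}
Consider the equation
\begin{equation}\label{eq:control}\tag{$E_{\gamma,s}$}
 \partial_tf+A^sf=\one_\omega h,\qquad f(0)=f_0\in L^2(X).
\end{equation}

\begin{dfn}
The equation \eqref{eq:control} is \emph{exactly null-controllable} from $\omega$ in time $T$ if for every $f_0$ some control $h\in L^2((0,T)\times\omega)$ gives $f(T)=0$. It is \emph{cost-uniformly approximately null-controllable} if for every $\eps>0$ there is $C_\eps$ such that, for every $f_0$, some control of norm at most $C_\eps\norm{f_0}$ gives $\norm{f(T)}\leq\eps\norm{f_0}$.
\end{dfn}

Let $\cK_s(\omega,T,\eps)$ be the infimum of the constants $C\geq0$ such that
\begin{equation}\label{eq:weakobs}
 \forall g\in L^2(X),\quad
 \norm{e^{-TA^s}g}^2\leq\frac CT\int_0^T\norm{e^{-tA^s}g}_\omega^2\dd t+\eps\norm g^2 .
\end{equation}
By duality \cite{TWX}, cost-uniform approximate null-controllability holds if and only if $\cK_s(\omega,T,\eps)$ is finite for all $\eps\in(0,1)$, and this number measures the cost of the controls.

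\begin{thm}\label{thm:control}
Let $\gamma,s,T>0$ and let $\omega\subset X$ be measurable. The equation \eqref{eq:control} is cost-uniformly approximately null-controllable from $\omega$ in time $T$ if and only if $\omega$ is thick. When $s>k/2$, this is also equivalent to exact null-controllability. The cost satisfies the following bounds.
\begin{enumerate}
\item[$(i)$] If $s\geq1/2$ and $\omega$ is $(\theta,L_x,L_y)$-thick, then $\cK_s(\omega,T,\eps)\leq(K/\theta)^{K(1+\Theta_s(K\rho,T,\eps))}$.
\item[$(ii)$] If $s<1/2$ and $\omega$ is thick, then $\cK_s(\omega,T,\eps)\leq\exp(CN_\eps^{k(1-s)/s})$, where $C$ also depends on $\omega$ and $T$.
\item[$(iii)$] If $\omega\subset X\setminus D_R$ and $N_\eps\geq C(1+T)$, then $\cK_s(\omega,T,\eps)\geq c\,\eps\exp(cR^k(N_\eps/T)^{k/(2s)})$.
\end{enumerate}
\end{thm}

\begin{rk}
(1) For integer $\gamma$ and $s\geq k/2$, the equivalences are \cite[Theorems~2.9 and~2.14]{AS25}. The regime $0<s<k/2$ is posed as an open problem in \cite[Remark~2.15]{AS25}, and Theorem~\ref{thm:control} settles it. If $1/2\leq s<k/2$ and $\omega$ is a thick set whose closure does not contain $\{x=0\}$, then $\log\cK_s$ is of exact order $|\log\eps|^{k/(2s)}$ as $\eps\to0$. This covers the heat equation $s=1$ for all $\gamma>1$. For $s<1/2$ there remains a gap between $(ii)$ and $(iii)$.

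(2) The sufficiency of thickness and the bounds $(i)$ and $(ii)$ carry over to $\RR^{d_1}\times\RR^{d_2}$, as in Remark~\ref{rk:spectral}. For $s=1$ and product sets in that space, \cite[Theorem~1.1]{HWY} characterizes stabilizability for all $\gamma>0$, and exact null-controllability for $\gamma<1$, by the thickness of both factors.

(3) Laurent and L\'eautaud \cite{LL} estimate the cost of approximate controls from open sets for H\"ormander operators with analytic coefficients on compact manifolds. For the fractional Laplacian on thick sets, see \cite{AM}.
\end{rk}

\section{General unique continuation estimates}\label{sec:general}

\subsection{Propagation of smallness}
We use two known results. The first is the two-constants theorem \cite[Section~4.3]{Ransford}. Let $\Omega$ be a disc or a half-plane, let $I\subset\Omega$ be a compact segment, and let $G$ be a holomorphic function on $\Omega$, with values in a Hilbert space, such that $\norm G\leq B$. Since $\log\norm G$ is subharmonic,
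\begin{equation}\label{eq:two}
 \norm{G(z)}\leq\Bigl(\sup_I\norm G\Bigr)^{\varpi(z)}B^{1-\varpi(z)},\qquad z\in\Omega.
\end{equation}
Here $\varpi$ is the harmonic measure of $I$ in $\Omega\setminus I$, extended by $1$ on $I$. It is bounded away from zero on compact subsets of $\Omega$.

The second is a particular case of \cite[Corollary~3.6]{AS25}, which builds on \cite{Kovrijkine,Martin}.

\begin{prop}\label{prop:AS}
Let $\Gamma\subset\RR^d$ be open, and let $(Q_j)$ be a countable family of translates of $\prod_i(0,\ell_i)$ with $\one_\Gamma\leq\sum_j\one_{Q_j}\leq2^d\one_\Gamma$ almost everywhere. Let $\omega$ be measurable with $|\omega\cap Q_j|\geq\theta|Q_j|$ for all $j$, where $\theta>0$. Suppose that $f\in C^\infty(\Gamma)$ satisfies $\norm{\partial^\alpha f}_\Gamma\leq D\,b^\alpha|\alpha|!$ for all $\alpha$, with $D>0$ and $b\in(0,\infty)^d$. Then, with $K=K(d)$ and for all $\eta\in(0,1)$,
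\[
 \norm f_\Gamma^2\leq\Bigl(\frac K\theta\Bigr)^{K(1-\log\eta)\exp(K\sum_i\ell_ib_i)}\norm f_{\omega\cap\Gamma}^2+\eta D^2 .
\]
\end{prop}

\subsection{A Carleman estimate for sequences}
For $\nu\geq0$, consider on $L^2(\RR^{d_1})$ the operator
\[
 H_\nu=-\Delta+\nu^2|x|^{2\gamma}.
\]
Let $\mathcal H$ be the space of functions in $H^2(\RR^{d_1})$ with compact support in $\{|x|<3\}$. The next lemma is a positive commutator estimate of the kind that underlies all Carleman inequalities. It is proved in Appendix~\ref{app:comm}.

\begin{lem}\label{lem:comm}
There are $c,C,K>0$ such that, for all $\nu\geq0$ and $\tau\geq K(1+\nu)$, there exist a smooth function $\varphi$, with $0\leq\varphi\leq16\tau$ on $\{|x|\leq3\}$, and a quadratic form $Q$ on $\mathcal H$ with the following property. The differential operators $P=e^\varphi H_\nu e^{-\varphi}$ and $P^*=e^{-\varphi}H_\nu e^\varphi$ satisfy, for all $v,v'\in\mathcal H$,
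\[
 \norm{Pv}^2-\norm{P^*v}^2\geq c\tau Q(v),\qquad
 |\langle Pv,v'\rangle|\leq C\bigl(Q(v)+Q(v')\bigr),\qquad
 \tau\norm v^2\leq4Q(v).
\]
\end{lem}

This positivity survives when a small weighted shift is subtracted from $P$.

\begin{lem}\label{lem:carleman}
There are $\beta\in(0,1)$ and $C>0$ such that, in the situation of Lemma~\ref{lem:comm}, every sequence $(v_j)_{j\geq0}$ in $\mathcal H$ with finitely many nonzero terms satisfies
\[
 \tau^2\sum_{j\geq0}\norm{v_j}^2\leq C\sum_{j\geq0}\norm{Pv_j-\beta\tau(j+1)v_{j+1}}^2 .
\]
\end{lem}

\begin{proof}
Put $v_{-1}=0$ and
\[
 e_j=Pv_j-\beta\tau(j+1)v_{j+1},\qquad e_j^*=P^*v_j-\beta\tau jv_{j-1}.
\]
Let $E=\sum_j\norm{e_j}^2$ and $\cQ=\sum_jQ(v_j)$. After a shift of the index, the cross terms in $\sum_j\norm{e_j}^2$ and in $\sum_j\norm{e_j^*}^2$ coincide. Therefore
\begin{equation}\label{eq:E}
 E\geq\sum_j\bigl(\norm{e_j}^2-\norm{e_j^*}^2\bigr)\geq c\tau\cQ-\beta^2\tau^2\sum_j(2j+1)\norm{v_j}^2 .
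\end{equation}
To bound the last sum, we write
\begin{align*}
 \beta\tau(j+1)\norm{v_{j+1}}^2&=\langle Pv_j-e_j,v_{j+1}\rangle\\
 &\leq C\bigl(Q(v_j)+Q(v_{j+1})\bigr)+\tau^{-1}\norm{e_j}^2+\tau\norm{v_{j+1}}^2 .
\end{align*}
Summing gives $\beta\tau\sum_jj\norm{v_j}^2\leq C\cQ+E/\tau$. Hence \eqref{eq:E} yields
\[
 E\geq c\tau\cQ-2\beta(C\tau\cQ+E)-4\beta^2\tau\cQ .
\]
If $\beta$ is small enough, then $3E\geq\frac c2\tau\cQ\geq\frac c8\tau^2\sum_j\norm{v_j}^2$.
\end{proof}

\section{Smoothing and localizing properties of analytic vectors}\label{sec:Grushin}

\subsection{Prolegomena}

\subsubsection{Diagonalization}
We realize $A$ as the selfadjoint operator associated with the closure of the form $\int_X(|\nabla_xf|^2+|x|^{2\gamma}|\nabla_yf|^2)$ on $C_c^\infty(X)$. Under the expansion $f=(2\pi)^{-d_2/2}\sum_nf_n(x)e^{in\cdot y}$, it becomes the direct sum of the operators $H_{|n|}$, $n\in\ZZ^{d_2}$. The unitary dilations $U_\sigma f=\sigma^{d_1/2}f(\sigma\,\cdot)$ satisfy
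\begin{equation}\label{eq:scaling}
 U_\sigma H_\nu U_\sigma^{-1}=\sigma^{-2}H_{\sigma^k\nu}.
\end{equation}

\subsubsection{Ground states}
Let $\lambda_0>0$ be the lowest eigenvalue of $H_1$. It is simple, and we denote by $\phi_1$ the positive normalized eigenfunction. By \eqref{eq:scaling}, $H_\nu\geq\lambda_0\nu^{2/k}$, and for $\nu>0$ the ground state of $H_\nu$ is $\phi_\nu=U_{\nu^{1/k}}\phi_1$. Agmon's estimate \cite{Agmon} gives $e^{c|x|^k}\phi_1\in L^2$, so that
\begin{equation}\label{eq:agmon}
 \norm{\phi_\nu}_{\{|x|>r\}}\leq Ce^{-c\nu r^k},\qquad \nu,r>0.
\end{equation}
The operators $-\Delta+\zeta|x|^{2\gamma}$, $\re\zeta>0$, have a common form domain and form a holomorphic family of type (B) \cite[Chapter~VII, \S4]{Kato}. As the lowest eigenvalue is simple and isolated, the map $\nu\mapsto\phi_\nu\in L^2(\RR^{d_1})$ is real analytic on $(0,\infty)$.

\subsubsection{Finite speed of propagation}
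Let $\delta$ be a real Lipschitz function on $X$ such that $|\nabla_x\delta|^2+|x|^{2\gamma}|\nabla_y\delta|^2\leq1$ almost everywhere. Then, for $a,z\in\RR$,
\begin{equation}\label{eq:speed}
 f=0\ \text{on}\ \{\delta>a\}\quad\Longrightarrow\quad\cos(z\sqrt A)f=0\ \text{on}\ \{\delta>a+|z|\}.
\end{equation}
The same is true for $H_\nu$ with $\delta=|x|$. This is the standard consequence of the Davies--Gaffney estimate; see \cite{Sikora}.

\subsection{Regularity away from the degenerate set}
The following lemma uses an additional elliptic variable, in the spirit of \cite{JL,LR}.

\begin{lem}\label{lem:smooth}
Let $0<h\leq a$ and $f\in D(e^{h\sqrt A})$. Then $f$ is smooth on $\{x\neq0\}$ and, for all multi-indices $\alpha$ and $\alpha'$,
\[
 \norm{\partial_x^\alpha\partial_y^{\alpha'}f}_{\{|x|>a\}}\leq\frac{C^{1+|\alpha|+|\alpha'|}\,\alpha!\,\alpha'!}{h^{|\alpha|}(ha^\gamma)^{|\alpha'|}}\,\norm{e^{h\sqrt A}f}.
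\]
\end{lem}

\begin{proof}
For $|z|<h$, let $W(\cdot,\cdot,z)=\cosh(z\sqrt A)f$. Its norm in $L^2(X)$ is at most $\norm{e^{h\sqrt A}f}$, and $(\partial_z^2+\Delta_\gamma)W=0$. This equation is elliptic with analytic coefficients where $x\neq0$. Fix $(x_0,y_0)$ with $|x_0|>a$. On the ball $\mathbb B$ of center $0$ and radius $1/2$, the function
\[
 \widetilde W(\xi,\eta,\zeta)=W(x_0+h\xi,\ y_0+h|x_0|^\gamma\eta,\ h\zeta)
\]
solves
\[
 \Bigl(\partial_\zeta^2+\Delta_\xi+\Bigl|\frac{x_0}{|x_0|}+\frac h{|x_0|}\xi\Bigr|^{2\gamma}\Delta_\eta\Bigr)\widetilde W=0 .
\]
Since $h\leq|x_0|$, the ellipticity constants and the analytic bounds of the coefficients on $\mathbb B$ depend only on $\gamma$ and the dimensions. The interior analytic estimates for elliptic equations \cite{MN} give $|\partial^p\widetilde W(0)|\leq C^{1+|p|}p!\,\norm{\widetilde W}_{\mathbb B}$ for every multi-index $p$. In particular,
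\[
 h^{|\alpha|}(ha^\gamma)^{|\alpha'|}|\partial_x^\alpha\partial_y^{\alpha'}f(x_0,y_0)|\leq C^{1+|\alpha|+|\alpha'|}\alpha!\,\alpha'!\,\norm{\widetilde W}_{\mathbb B}.
\]
We square this and integrate, first in $y_0$ and then in $x_0$. By translation invariance, the integral of $\norm{\widetilde W}_{\mathbb B}^2$ is at most $|\mathbb B|\,\norm{e^{h\sqrt A}f}^2$.
\end{proof}

\subsection{Mass away from the degenerate set}
We now limit the concentration of one Fourier mode near $x=0$. A loss $e^{C\nu}$ is unavoidable by \eqref{eq:agmon}, and it is familiar from the control of Grushin equations \cite{AS24,BCG}. Here we obtain it for analytic vectors and for every $\gamma>0$, although the potential is not Lipschitz when $\gamma<1/2$.

\begin{prop}\label{prop:escape}
There are $R_0\geq2$, $K>0$ and $\kappa\in(0,1)$, depending only on $\gamma$ and $d_1$, such that for all $\nu\geq0$, all $f\in D(e^{R_0\sqrt{H_\nu}})$ and all integers $\tau\geq K(1+\nu)$,
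\[
 \norm f\leq e^{K\tau}\norm f_{\{|x|>1/2\}}^\kappa B^{1-\kappa}+e^{-\tau}B,
 \quad\text{where}\quad B=\norm{e^{R_0\sqrt{H_\nu}}f}.
\]
\end{prop}

\begin{proof}
Write $H=H_\nu$. The number $R_0\geq2$ is chosen at the end, and no other constant depends on it. The function $G(z)=\one_{\{|x|>1\}}\cos(z\sqrt H)f$ is holomorphic and bounded by $B$ in the disc $|z|<2$. By finite speed of propagation, $\norm{G(z)}\leq\norm f_{\{|x|>1/2\}}$ for $z\in[-1/2,1/2]$. By \eqref{eq:two}, there is an absolute $\kappa\in(0,1)$ such that
\[
 \norm{G(z)}\leq\eta:=\norm f_{\{|x|>1/2\}}^\kappa B^{1-\kappa},\qquad |z|\leq1 .
\]
Cauchy's inequalities and the spectral theorem give, respectively,
\begin{equation}\label{eq:powers}
 \norm{H^jf}_{\{|x|>1\}}\leq(2j)!\,\eta,\qquad\norm{H^jf}\leq(2j)!\,R_0^{-2j}B,\qquad j\geq0.
\end{equation}

Fix $\chi\in C_c^\infty(\{|x|<3\})$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|x|\leq2\}$. Since the potential is nonnegative, Caccioppoli's inequality gives, uniformly in $\nu$,
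\begin{equation}\label{eq:cacc}
 \norm{[H,\chi]u}\leq C\bigl(\norm u_{\{|x|>1\}}+\norm{Hu}_{\{|x|>1\}}\bigr),\qquad u\in D(H).
\end{equation}
Let $u_j=H^jf/((\beta\tau)^jj!)$, so that $Hu_j=\beta\tau(j+1)u_{j+1}$. We apply Lemma~\ref{lem:carleman} with $v_j=e^\varphi\chi u_j$ for $j\leq\tau$ and $v_j=0$ for $j>\tau$. The term $Pv_j-\beta\tau(j+1)v_{j+1}$ equals $e^\varphi[H,\chi]u_j$ for $j<\tau$, and $e^\varphi([H,\chi]u_\tau+\chi Hu_\tau)$ for $j=\tau$. Hence
\[
 \norm{\chi f}\leq\norm{v_0}\leq Ce^{16\tau}\Bigl(\sum_{j=0}^\tau\norm{[H,\chi]u_j}+\norm{Hu_\tau}\Bigr).
\]
For $j\leq\tau$ we have $(2j+2)!/((\beta\tau)^jj!)\leq(2\tau+2)^2(2/\beta)^\tau$. Together with \eqref{eq:powers} and \eqref{eq:cacc}, this gives $\norm{\chi f}\leq C_1^\tau(\eta+R_0^{-2\tau}B)$ with a constant $C_1$. We choose $R_0^2=\max(4,eC_1)$, and conclude by noting that $\norm{(1-\chi)f}\leq\norm f_{\{|x|>1/2\}}\leq\eta$.
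\end{proof}

\subsection{Wave packets}
Superpositions of ground states were used by Koenig \cite{Koenig} to disprove null-controllability; see also \cite{HWY}. We need a version that is uniform in the scale.

\begin{lem}\label{lem:packet}
Let $s>0$. There are $\mu_0,c_0,C_0>0$ such that, for all $\mu\geq\mu_0$ and $r>0$, some $\psi\in\cE_{\mu^2}(A)$ with $\norm\psi=1$ satisfies
\[
 \forall t\geq0,\quad\norm{e^{-tA^s}\psi}_{X\setminus D_r}\leq C_0e^{-c_0(r\mu)^k}.
\]
\end{lem}

\begin{proof}
Define $\nu$ by $\lambda_0(4\sqrt{d_2}\,\nu)^{2/k}=\mu^2$. Then $\nu$ is a constant multiple of $\mu^k$, and we choose $\mu_0$ so that $\nu\geq1$. Let $m\in[1,\nu]$ be an integer. By \cite[Theorem~1.4.2]{Hormander}, there is $a\in C_c^\infty((1,4)^{d_2})$ with $0\leq a\leq1$, $a=1$ on $[2,3]^{d_2}$, and $|\partial^\alpha a|\leq(Cm)^{|\alpha|}$ for $|\alpha|\leq m$. Set
\[
 \Psi=\sum_{n\in\ZZ^{d_2}}a(n/\nu)\,\phi_{|n|}(x)\,e^{in\cdot y},\qquad\psi=\Psi/\norm\Psi .
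\]
Then $\psi\in\cE_{\mu^2}(A)$ and $\norm\Psi^2\geq c\nu^{d_2}$. Parseval's identity and \eqref{eq:agmon} give
\[
 \norm{e^{-tA^s}\psi}_{\{|x|>r\}}\leq Ce^{-c\nu r^k}.
\]

It remains to treat the sets $\{|y_l|>r^k\}$, $1\leq l\leq d_2$. The coefficient of $e^{in\cdot y}$ in $e^{-tA^s}\Psi$ is $U_{\nu^{1/k}}F(n/\nu)$, where
\[
 F(\eta)=a(\eta)\,e^{-t'|\eta|^{2s/k}}\phi_{|\eta|},\qquad t'=t\lambda_0^s\nu^{2s/k}.
\]
The factor multiplying $a$ extends holomorphically to a fixed complex neighborhood of $[1,4]^{d_2}$, on which it is bounded in $L^2(\RR^{d_1})$ uniformly in $t'\geq0$. Cauchy's inequalities and the Leibniz rule give $\norm{\partial_l^mF(\eta)}\leq(Cm)^m$ for all $\eta$. Multiplication by $(1-e^{iy_l})^m$ replaces the coefficients by their $m$-th differences in $n_l$. These have norm at most $(Cm/\nu)^m$, and at most $(5\nu)^{d_2}$ of them are nonzero. Thus, for some constant $C_1\geq1$,
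\[
 \norm{(1-e^{iy_l})^me^{-tA^s}\psi}\leq(C_1m/\nu)^m .
\]
If $r^k\geq\pi$, the sets $\{|y_l|>r^k\}$ are empty, and if $\nu r^k<2eC_1$, the lemma is trivial. In these two cases we take $m=1$. Otherwise we take $m=\lfloor\nu r^k/(2eC_1)\rfloor\in[1,\nu]$. Since $|1-e^{iy_l}|\geq|y_l|/2$, we then get $\norm{e^{-tA^s}\psi}_{\{|y_l|>r^k\}}\leq e^{-m}$, as required.
\end{proof}

\section{Unique continuation estimates for the fractional equations}\label{sec:proofs}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\mu=\norm{\sqrt Af}$ and $B=\norm{e^{r\sqrt A}f}$, so that $1\leq B\leq e^M$.

\smallskip\noindent\textit{$\triangleright$ Step 1: mass at distance $r$ from $\{x=0\}$.}
Since $\sum_n\lambda_0|n|^{2/k}\norm{f_n}^2\leq\mu^2$, the modes with $\lambda_0|n|^{2/k}\leq2\mu^2$ carry at least half of $\norm f^2$. Let $\sigma=r/R_0$. For each such $n$ we apply Proposition~\ref{prop:escape} to $U_\sigma f_n$, with $\nu=\sigma^k|n|\leq CM$. By \eqref{eq:scaling}, for integers $\tau\geq CM$,
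\[
 \norm{f_n}\leq e^{K\tau}\norm{f_n}_{\{|x|>\sigma/2\}}^\kappa B_n^{1-\kappa}+e^{-\tau}B_n,\qquad B_n=\norm{e^{r\sqrt{H_{|n|}}}f_n}.
\]
As $\sum_nB_n^2=B^2$, the inequalities of Minkowski and H\"older give
\[
 2^{-1/2}\leq e^{K\tau}\norm f_{\{|x|>\sigma/2\}}^\kappa B^{1-\kappa}+e^{-\tau}B .
\]
We take $\tau=\lceil CM\rceil$ with $C$ so large that $e^{-\tau}B\leq1/2$. This yields $\norm f_{\{|x|>\sigma/2\}}\geq e^{-CM}$.

Let $h=\sigma/(2\sqrt{d_1})$, a constant multiple of $r$. The set $\{|x|>\sigma/2\}$ is covered by the half-spaces $\{\pm x_i>h\}$. Permutations and reflections of the $x$ coordinates preserve both $A$ and thickness, so we may assume that
\begin{equation}\label{eq:step1}
 \norm f_{\{x_1>h\}}\geq e^{-CM}.
\end{equation}

\smallskip\noindent\textit{$\triangleright$ Step 2: mass at distance $\rho$.}
For $\zeta\geq0$, let $G(\zeta)\in L^2(\{x_1>h\})$ be the function $f(x_1+\zeta,x_2,\dots,x_{d_1},y)$. Lemma~\ref{lem:smooth} with $a=h$ gives $\norm{G^{(j)}(\zeta)}\leq C_1^{j+1}j!\,h^{-j}B$, with $C_1\geq1$. Put $\ell=h/(4C_1)$. Then $G$ extends holomorphically to the disc of radius $2\ell$ about each $\zeta\geq0$, and it is bounded there by $2C_1B$. Let
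\[
 m_j=(2C_1B)^{-1}\sup_{[j\ell,(j+1)\ell]}\norm G,\qquad j\geq0 .
\]
For $j\geq1$, inequality \eqref{eq:two} in the disc centered at $j\ell$ gives $m_{j-1}\leq m_j^{\kappa'}$, with an absolute $\kappa'\in(0,1)$. Moreover, $m_0\geq e^{-CM}$ by \eqref{eq:step1}. Taking $j=\lceil\rho/\ell\rceil\leq C\rho/r$, and recalling that $\rho/r\geq1$, we obtain
\begin{equation}\label{eq:step2}
 \norm f_{\{x_1>\rho\}}\geq m_j\geq\exp\bigl(-Me^{C\rho/r}\bigr).
\end{equation}

\smallskip\noindent\textit{$\triangleright$ Step 3: passing to $\omega$.}
Up to a null set, $\Gamma=\{x\in\RR^{d_1}:x_1>\rho\}\times(0,2\pi)^{d_2}$ is a union of translates of $(0,L_x)^{d_1}\times(0,L_y)^{d_2}$ with overlap at most $2^{d_2}$. By Lemma~\ref{lem:smooth} with $a=\rho$, Proposition~\ref{prop:AS} applies with $D=CB\geq1$, with $b_i=C/h$ for the $x$ coordinates, and with $b_i=C/(h\rho^\gamma)$ for the $y$ coordinates. Since $L_x\leq\rho$ and $L_y\leq\rho^{1+\gamma}$,
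\[
 \sum_i\ell_ib_i\leq C\Bigl(\frac{L_x}h+\frac{L_y}{h\rho^\gamma}\Bigr)\leq C\,\frac\rho r .
\]
We choose $\eta=\norm f_\Gamma^2/(2D^2)$. By \eqref{eq:step2}, $1-\log\eta\leq Me^{C\rho/r}$. Therefore
\[
 \norm f_\Gamma^2\leq2\Bigl(\frac K\theta\Bigr)^{Me^{C\rho/r}}\norm f_\omega^2,
\]
and a second use of \eqref{eq:step2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Apply Theorem~\ref{thm:analytic} with $r=\rho$. For normalized $f\in\cE_\lambda(A)$ we have $M\leq1+(\rho\sqrt\lambda)^k+\rho\sqrt\lambda\leq2+2\rho^k\lambda^{k/2}$, and $\rho^k\leq2^k(L_x^k+L_y)$.
\end{proof}

To pass to the semigroups we use an interpolation argument, valid for all $s>0$. Suppose that $\norm{e^{tA^s}f}^2\leq e^N\norm f^2$ for some $N\geq1$, and let $\mu=(N/t)^{1/(2s)}$. H\"older's inequality for the spectral measure of $f$ gives
\begin{equation}\label{eq:interp}
 \norm{e^{\sigma A^s}f}^2\leq e^{\sigma\mu^{2s}}\norm f^2,\qquad0\leq\sigma\leq t.
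\end{equation}
Taking $\sigma=t/N=\mu^{-2s}$ and using $\xi\leq Ce^{\xi^{2s}}$ for $\xi\geq0$, we get
\begin{equation}\label{eq:freq}
 \norm{\sqrt Af}\leq C\mu\norm f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f=e^{-tA^s}g$. If $\norm f^2\leq\eps\norm g^2$, then \eqref{eq:uc} is trivial. Otherwise we normalize $\norm f=1$, and \eqref{eq:interp} and \eqref{eq:freq} hold with $N=N_\eps$.

\smallskip\noindent\textit{$\triangleright$ Case 1: $s>1/2$.}
For all $\xi\geq0$ and $\sigma>0$ we have
\[
 \rho\xi\leq\sigma\xi^{2s}+(\rho^{2s}/\sigma)^{\frac1{2s-1}},
\]
as one sees by comparing $\sigma\xi^{2s-1}$ with $\rho$. We take $\sigma=\min(t,\rho\mu^{1-2s})$ and obtain from \eqref{eq:interp} that
\[
 \log\norm{e^{\rho\sqrt A}f}\leq2\rho\mu+(\rho^{2s}/t)^{\frac1{2s-1}}.
\]
Since $\rho\mu\leq1+(\rho\mu)^k$, Theorem~\ref{thm:analytic} applies with $r=\rho$ and $M\leq C(1+\Theta_s(\rho,t,\eps))$. This proves \eqref{eq:upper}. When $s=k/2$ and $\gamma\geq1$, the second term of $\Theta_s(\rho,t,\eps)$ is $(\rho^k/t)^{1/\gamma}\leq1+\rho^k/t$, and \eqref{eq:critical} follows.

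\smallskip\noindent\textit{$\triangleright$ Case 2: $s=1/2$.}
We take $r=\min(t,\rho)$. Then $\log\norm{e^{r\sqrt A}f}\leq r\mu$, so $M\leq C(1+(r\mu)^k)$. If $t\geq\rho$, then $Me^{K\rho/r}\leq C(1+(\rho\mu)^k)$. If $t<\rho$, then $r\mu=N_\eps\geq1$, and $Me^{K\rho/r}\leq C(\rho\mu)^ke^{K\rho/t}$. In both cases Theorem~\ref{thm:analytic} gives \eqref{eq:upper}.
\end{proof}

\subsection{Optimality}
The wave packets account for the quantity $R^k(N_\eps/t)^{k/(2s)}$ in \eqref{eq:Theta}. To obtain the rest, we cut a wave packet off and smooth it again with a multiplier of exponential type. The multiplier is modeled on the products used in the Denjoy--Carleman theorem \cite[Section~1.3]{Hormander}. Fix an integer $q>s$ with $2q\gamma>k$.

\begin{lem}\label{lem:multiplier}
There is $K_1\geq1$ with the following property. Let $t>0$, $\mu\geq\mu_0$, $0<r\leq R/2$, $M\geq1$ and $J\in\{1,2,\dots\}\cup\{\infty\}$. Put $\eta=C_0e^{-c_0(r\mu)^k}$, and suppose that
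\begin{equation}\label{eq:conditions}
 \eta\leq\frac14,\qquad
 K_1M\Bigl(\frac{t\mu^{2s}}M\Bigr)^{\frac qs}\leq1,\qquad
 K_1\sum_{j=1}^J\Bigl(\frac t{M+j}\Bigr)^{\frac1{2s}}\leq R .
\end{equation}
Then $\cC_s(\omega,t,\eps)\geq e^{2J}/32$ whenever $\omega\subset X\setminus D_R$ and
\begin{equation}\label{eq:epscond}
 32\,\eps\,\bigl(e^{t\mu^{2s}}+\eta e^{M+1}\bigr)^2\leq1 .
\end{equation}
\end{lem}

\begin{proof}
The function $G_0(\xi)=1-(1-\xi^{-2}\sin^2\xi)^q$ satisfies
\[
 0\leq G_0(\xi)\leq\min(1,q\xi^{-2}),\qquad G_0(\xi)\geq1-\xi^{2q}.
\]
It is a polynomial of degree $q$ in $\xi^{-2}\sin^2\xi$ without constant term. Hence it is the Fourier transform of an even integrable function supported in $[-2q,2q]$. Set
\[
 \xi_j=\Bigl(\frac{M+j}t\Bigr)^{\frac1{2s}},\qquad
 G(\xi)=\prod_{j=1}^JG_0\Bigl(\frac{\sqrt{eq}\,\xi}{\xi_j}\Bigr),\qquad
 F=G\,\one_{[0,\xi_J)},
\]
with $\xi_\infty=\infty$. For $j\leq J$ and $\xi\geq\xi_j$ we have $G(\xi)\leq e^{-j}$. Therefore, for all $\xi\geq0$,
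\begin{equation}\label{eq:FG}
 e^{t\xi^{2s}}F(\xi)\leq e^{M+1},\qquad0\leq G(\xi)-F(\xi)\leq e^{-J}.
\end{equation}
The second condition in \eqref{eq:conditions} implies $\mu<\xi_1$. If $K_1$ is large, it also implies
\begin{equation}\label{eq:flat}
 F(\xi)\geq1-(eq)^q\sum_{j\geq1}\Bigl(\frac{t\mu^{2s}}{M+j}\Bigr)^{\frac qs}\geq\frac12,\qquad0\leq\xi\leq\mu .
\end{equation}

Let $\psi$ be given by Lemma~\ref{lem:packet}, and let $\psi_0=\one_{D_r}\psi$, so that $\norm{\psi-\psi_0}\leq\eta$. The function $\delta=\max(r,|x|,|y|_\infty^{1/k})$ is admissible in \eqref{eq:speed}. Indeed, where $\delta=|y|_\infty^{1/k}$ we have $|x|^\gamma|\nabla_y\delta|\leq\delta^\gamma\delta^{1-k}/k\leq1$. So the $j$-th factor of $G(\sqrt A)$ maps functions supported in $D_a$, $a\geq r$, to functions supported in $D_{a+2q\sqrt{eq}/\xi_j}$. If $K_1\geq4q\sqrt{eq}$, the third condition in \eqref{eq:conditions} shows that $G(\sqrt A)\psi_0$ vanishes outside $D_R$. For $J=\infty$ we use here the strong convergence of the partial products.

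Now let $g=e^{tA^s}F(\sqrt A)\psi_0$. By \eqref{eq:FG} and \eqref{eq:flat},
\[
 \norm{e^{-tA^s}g}\geq\tfrac12-\eta\geq\tfrac14,\qquad
 \norm{e^{-tA^s}g}_\omega\leq e^{-J},\qquad
 \norm g\leq e^{t\mu^{2s}}+\eta e^{M+1}.
\]
Inserting $g$ in \eqref{eq:uc} gives $\frac1{16}\leq Ce^{-2J}+\frac1{32}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part $(iii)$ is Lemma~\ref{lem:packet} with $\mu=\sqrt\lambda$, $r=R$ and $t=0$.

For $(i)$, let $\mu_1=(N_\eps/(4t))^{1/(2s)}$. If $\eps_0$ is small, then $\mu_1\geq\mu_0$, because $t\leq1$. Take $\psi$ from Lemma~\ref{lem:packet} with $\mu=\mu_1$ and $r=R$, and let $g=e^{tA^s}\psi$. Then $\eps\norm g^2\leq e^{1-N_\eps/2}\leq1/2$ for small $\eps_0$, and \eqref{eq:uc} gives
\begin{equation}\label{eq:first}
 \cC_s(\omega,t,\eps)\geq c\exp\bigl(cR^k(N_\eps/t)^{\frac k{2s}}\bigr).
\end{equation}
This proves $(i)$ as long as $Rt^{-1/(2s)}$ is bounded by a constant. We may thus assume that $Rt^{-1/(2s)}$ is large.

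\smallskip\noindent\textit{$\triangleright$ Case 1: $s>1/2$.}
In Lemma~\ref{lem:multiplier} take $\mu=\mu_0t^{-1/(2s)}$ and $r=Ct^{1/(2s)}$, with $C$ such that $\eta\leq1/4$. Let $M$ be a constant for which the second condition in \eqref{eq:conditions} holds; this is possible since $q>s$. Then \eqref{eq:epscond} holds if $\eps_0$ is small. As $\sum_{j\leq J}j^{-1/(2s)}\leq CJ^{1-1/(2s)}$, the third condition holds for some $J\geq c(R^{2s}/t)^{1/(2s-1)}$. The geometric mean of the resulting bound and \eqref{eq:first} gives $(i)$.

\smallskip\noindent\textit{$\triangleright$ Case 2: $s=1/2$.}
Take $\mu=\mu_1$, $r=t$ and $M=c_0(N_\eps/4)^k$. Then $\eta=C_0e^{-M}$ and $M(t\mu/M)^{2q}=CN_\eps^{k-2q\gamma}$. So, if $\eps_0$ is small, then $M\geq1$, and both \eqref{eq:epscond} and the first two conditions in \eqref{eq:conditions} hold. Since $\sum_{j\leq J}(M+j)^{-1}\leq\log(1+J/M)$, we can take
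\[
 J=\bigl\lfloor M(e^{R/(K_1t)}-1)\bigr\rfloor\geq cN_\eps^ke^{R/(K_1t)}\geq c\,\Theta_{1/2}(cR,t,\eps).
\]
This completes the proof of $(i)$.

\smallskip
For $(ii)$, take $r=R/2$, and then $\mu\geq\mu_0$ so large that $\eta\leq1/4$. Since $s<1/2$, the series $\sum_jj^{-1/(2s)}$ converges. Hence \eqref{eq:conditions} holds with $J=\infty$ when $M$ is large, and Lemma~\ref{lem:multiplier} applies for all small $\eps$.

Finally, let $R=(1-\theta)\rho/4$, and let $Q$ be a translate of $(0,L_x)^{d_1}\times(0,L_y)^{d_2}$. If $L_x\geq\rho/2$, then $|D_R\cap Q|/|Q|\leq2R/L_x\leq1-\theta$. Otherwise $L_y\geq(\rho/2)^k$, and $|D_R\cap Q|/|Q|\leq2R^k/L_y\leq1-\theta$. So $X\setminus D_R$ is $(\theta,L_x,L_y)$-thick.
\end{proof}

\subsection{Controllability}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
We write $u(t)=e^{-tA^s}g$ and $N=N_\eps$.

\smallskip\noindent\textit{$\triangleright$ Proof of $(i)$.}
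For $t\in[T/2,T]$ we have $\norm{u(T)}\leq\norm{u(t)}$ and $\Theta_s(K\rho,t,\eps)\leq\Theta_s(2K\rho,T,\eps)$. It suffices to average the estimate of Theorem~\ref{thm:upper} over this interval.

\smallskip\noindent\textit{$\triangleright$ Proof of $(ii)$.}
Here the constants may depend on $\omega$ and $T$. We first bound $\norm{u}_\omega$ from below at a late time, and then return to $[T/2,T]$ by analyticity in $t$. Since $\cK_s$ is nonincreasing in $\eps$, we may assume that $N$ is large. We may also assume that $\norm g=1$ and $\norm{u(T)}^2>\eps$.

Let $M=N^{k/(2s)}$ and $\sigma=\Lambda M^{1-2s}$, where $\Lambda\geq2+T$ is a constant to be fixed. Put $f=\one_{[0,M^2]}(A)u(\sigma)$. H\"older's inequality and the spectral theorem give
\[
 \norm{u(\sigma)}\geq\norm{u(T)}^{\sigma/T}\geq e^{-N\sigma/(2T)},\qquad
 \norm{u(\sigma)-f}\leq e^{-\sigma M^{2s}}=e^{-\Lambda M}.
\]
For large $N$ we have $N\sigma/T=\Lambda MN^{-\gamma}/T\leq M$, and hence $\norm f\geq e^{-N\sigma/T}\geq e^{-M}$. As $\norm{e^{\sigma A^s}f}\leq1$, we can use \eqref{eq:freq} with $\sigma$ and $2N\sigma/T$ in place of $t$ and $N$. This gives $\norm{\sqrt Af}\leq CN^{1/(2s)}\norm f$. Also $\norm{e^{\rho\sqrt A}f}\leq e^{\rho M}\norm f$. By Theorem~\ref{thm:analytic}, $\norm f\leq e^{C_1M}\norm f_\omega$, with $C_1$ independent of $\Lambda$. With $\Lambda=C_1+2+T$ we conclude that
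\[
 \norm{u(\sigma)}_\omega\geq e^{-(C_1+1)M}-e^{-\Lambda M}\geq e^{-(C_1+2)M}.
\]

The function $z\mapsto\one_\omega u(z)$ is holomorphic and bounded by $1$ in $\{\re z>0\}$. The harmonic measure $\varpi$ of $I=[T/2,T]$ in this half-plane satisfies
\[
 \varpi(z)\geq c\int_I\log\Bigl|\frac{z+t}{z-t}\Bigr|\dd t,
\]
because the integral is bounded, is harmonic off $I$, and vanishes on the imaginary axis. Thus $\varpi(\sigma)\geq c/\sigma$, and \eqref{eq:two} gives
\[
 m:=\max_{t\in I}\norm{u(t)}_\omega\geq e^{-CM\sigma}\geq\exp(-CM^{2-2s}).
\]
Since $\norm{u'(t)}\leq2/T$ on $I$, we have $\norm{u(t)}_\omega\geq m/2$ on a subinterval of length $mT/4$. Therefore
\[
 \norm{u(T)}^2\leq1\leq\frac{16}{m^3T}\int_0^T\norm{u(t)}_\omega^2\dd t .
\]
This proves $(ii)$, because $M^{2-2s}=N^{k(1-s)/s}$.

\smallskip\noindent\textit{$\triangleright$ Proof of $(iii)$.}
Take $g=\psi$ from Lemma~\ref{lem:packet}, with $r=R$ and $\mu=(N/(4T))^{1/(2s)}\geq\mu_0$. Then $\norm{u(T)}^2\geq e^{-N/2}\geq2\eps$. So every constant $C$ in \eqref{eq:weakobs} satisfies $\eps\leq CC_0^2e^{-2c_0(R\mu)^k}$.

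\smallskip\noindent\textit{$\triangleright$ The equivalences.}
By $(i)$ and $(ii)$, thickness implies cost-uniform approximate null-controllability. When $s>k/2$, Corollary~\ref{cor:spectral} is a spectral inequality for $A^s$ with a constant of the form $C\exp(C\lambda^{k/(2s)})$, where $k/(2s)<1$. Such an inequality implies exact null-controllability in every positive time \cite[Theorem~2.8]{NTTV}. In turn, exact null-controllability implies \eqref{eq:weakobs} with $\eps=0$.

Conversely, suppose that \eqref{eq:weakobs} holds with $\eps=1/4$. We use the usual translation argument, as in \cite{AM,AS25}. Choose $g$ independent of $y$, with $\norm g=1$, whose Fourier transform is supported so close to $0$ that $\norm{u(T)}^2\geq1/2$. Then $u$ is bounded on $[0,T]\times X$, and its translates in $x$ are again solutions. For $x_0\in\RR^{d_1}$ and $L>0$, inequality \eqref{eq:weakobs} applied to $g(\cdot-x_0)$ gives
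\[
 \frac14\leq C\norm u_{L^\infty}^2\bigl|\omega\cap\bigl((x_0+(-L,L)^{d_1})\times\TT^{d_2}\bigr)\bigr|+\frac CT\int_0^T\norm{u(t)}_{\{|x|\geq L\}}^2\dd t .
\]
For large $L$ the last term is at most $1/8$. Hence $\omega$ is thick, with $L_x=2L$ and $L_y=2\pi$.
\end{proof}

\appendix

\section{The commutator estimate}\label{app:comm}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Let $b=\min(k,2)\in(1,2]$ and $V=\nu^2|x|^{2\gamma}$. Let $K_0\geq2$ be a constant to be fixed, and let $\tau\geq K_0$. We set
\[
 a=(K_0/\tau)^{1/b},\qquad\jx=(a^2+|x|^2)^{1/2},\qquad\varphi=\frac\tau b\jx^b,\qquad w=\tau\jx^{b-2}.
\]
All the estimates below are on $\{|x|\leq3\}$, where $\jx\leq4$. There we have $0\leq\varphi\leq16\tau$ and
\begin{equation}\label{eq:w}
 w\geq\tau/4,\qquad wa^2\leq K_0\leq w\jx^2 .
\end{equation}
Moreover, $\nabla\varphi=wx$, and the Hessian $\varphi''=w(\mathrm{Id}+(b-2)\jx^{-2}x\otimes x)$ lies between $(b-1)w\,\mathrm{Id}$ and $w\,\mathrm{Id}$. With a constant $C_1$ independent of $K_0$, we also have
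\begin{equation}\label{eq:errors}
 \begin{aligned}
 |\Delta^2\varphi|&\leq C_1w\jx^{-2}\leq C_1w^2/K_0,\\
 V&\leq C_1\nu^2\jx^{2b-2}\leq C_1(\nu/\tau)^2\bigl(w^2|x|^2+K_0w\bigr).
 \end{aligned}
\end{equation}
The second line uses $2b-2\leq2\gamma$ and \eqref{eq:w}. Define
\[
 Q(v)=\int\bigl(|\nabla v|^2+(w^2|x|^2+w)|v|^2\bigr),\qquad
 I(v)=\int w\bigl(|\nabla v|^2+w^2|x|^2|v|^2\bigr).
\]
The bound $\tau\norm v^2\leq4Q(v)$ follows from \eqref{eq:w}. For the other two bounds we may assume, by density, that $v$ and $v'$ are smooth.

We begin with a weighted uncertainty principle. By \eqref{eq:w} and $K_0\geq2$,
\[
 \dive(w^2x)=w^2\bigl(d_1+(2b-4)|x|^2\jx^{-2}\bigr)\geq w^2-w^3|x|^2 .
\]
On the other hand, $\int\dive(w^2x)|v|^2\leq2\int w^2|x||v||\nabla v|\leq I(v)$. Hence
\begin{equation}\label{eq:uncertainty}
 \int w^2|v|^2\leq2I(v),\qquad\text{and so}\qquad\frac\tau4Q(v)\leq3I(v).
\end{equation}

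Next, $P=S+Z$ and $P^*=S-Z$, where $S=-\Delta-|\nabla\varphi|^2+V$ and $Z=2\nabla\varphi\cdot\nabla+\Delta\varphi$. We have $V\in W^{1,1}_{\mathrm{loc}}$, and $\nabla\varphi\cdot\nabla V=2\gamma wV$ is bounded. Integration by parts gives
\begin{align*}
 2\re\langle Sv,Zv\rangle
 &=\int\Bigl(4\varphi''(\nabla v,\nabla\bar v)+\bigl(4\varphi''(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi-4\gamma wV\bigr)|v|^2\Bigr)\\
 &\geq\Bigl(4(b-1)-\frac{2C_1}{K_0}-4\gamma C_1(1+2K_0)\frac{\nu^2}{\tau^2}\Bigr)I(v),
\end{align*}
where we used \eqref{eq:errors} and \eqref{eq:uncertainty}. We first fix $K_0$, and then $K\geq K_0$, so that the last bracket is at least $2(b-1)$ whenever $\tau\geq K(1+\nu)$. Then
\[
 \norm{Pv}^2-\norm{P^*v}^2=4\re\langle Sv,Zv\rangle\geq4(b-1)I(v)\geq\frac{b-1}3\,\tau Q(v).
\]

Finally,
\[
 \langle Pv,v'\rangle=\int\Bigl(\nabla v\cdot\nabla\overline{v'}+2w(x\cdot\nabla v)\overline{v'}+\bigl(\Delta\varphi-w^2|x|^2+V\bigr)v\overline{v'}\Bigr).
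\]
Since $0\leq\Delta\varphi\leq d_1w$, the bound on $V$ in \eqref{eq:errors} and the Cauchy--Schwarz inequality give $|\langle Pv,v'\rangle|\leq C(Q(v)+Q(v'))$.
\end{proof}

\end{document}
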